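\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Coxeter elements and non--singular characters\\ of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sevostyanov's theorem that every Coxeter element
determines a realization of $U_q(\g)$ in which the counterpart of
$U(\mathfrak n)$ has a non--singular character. The Cayley transform of the
Coxeter element is found by following one vector through the simple
reflections. The characters in the affine case are obtained from the same
$q$--binomial identity as in the finite case. We also determine the
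exceptional levels at which the affine realization degenerates.
\end{abstract}

\section*{Introduction}

Let $\mathfrak n$ be the nilradical of a Borel subalgebra in a complex simple
Lie algebra $\g$. A character of $U(\mathfrak n)$ is {\em non--singular} when
no simple root generator lies in its kernel. Such characters correspond to
regular nilpotent elements, and they underlie Kostant's work on Whittaker
modules and the Toda lattice \cite{K1,K2}. In rank greater than one the
$q$--Serre relations rule them out for the standard subalgebra
$U_q(\mathfrak n)\subset U_q(\g)$.

Sevostyanov \cite{S} removed this obstruction. His main theorem attaches to
each Coxeter element a presentation of $U_q(\g)$ whose positive part has a
non--singular character. It has been applied to difference Toda lattices
\cite{S2,GT}. The presentation is written in terms of the Cayley transform of
the Coxeter element, and most of the proof is spent on computing that transform
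from a Gauss decomposition of the Coxeter matrix. One can also go through the
Euler form of the oriented Dynkin diagram, which encodes the same decomposition
(see \cite[Ch.~V, \S6, Ex.~3]{Bou} and \cite{H}). Gonin and Tsymbaliuk
\cite{GT} take the orientation itself as the datum, and refer to \cite{S} for
the existence of the character.

In Section 1 we prove the whole theorem without finding the matrix of the
Coxeter element. The Cayley transform comes from a single observation: the
midpoint of a vector and its reflection lies on the mirror. The change of
generators is the one in \cite{S}, an instance of twisting by a bicharacter
\cite{AST,MT}. We write it so that each new relation is an old one multiplied
by invertible elements, which gives the homomorphism and its inverse together.

Next we turn to affine quantum groups, where the construction is used for the
Drinfeld--Sokolov reduction \cite{S3}. Here the proof in \cite{S} rests on an
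identity that Jing \cite{J} obtained from vertex representations. Tarasov
\cite{T} generalized this identity, and Ding and Jing \cite{DJ} gave an
elementary argument through an identity of distributions proposed by Enriquez
\cite{E}. We show that it suffices to check Jing's identity on one line, where
it becomes the $q$--binomial identity already used in Section 1. No vertex
representations, distributions or induction are needed for it.

The algebras, maps and characters below are all due to Sevostyanov. We correct
two misprints in the arXiv text of \cite{S} (Remarks \ref{r1} and \ref{r2}),
and we show that its affine isomorphism fails at certain complex levels. One
affine assertion made there without proof is not treated here; see Remark
\ref{r3}.

\section{Coxeter elements and finite--dimensional quantum groups}

In this section we prove the main theorem of \cite{S}, that is, Theorem 4 of
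that paper together with its Proposition 2 and Lemma 3.

Let $a_{ij}$, $1\le i,j\le l$, be the Cartan matrix of $\g$, with simple roots
$\alpha_i\in\mathfrak h^*$ and simple reflections $s_i$. We normalize the
invariant form by $(\alpha_i,\alpha_j)=b_{ij}=d_ia_{ij}$, with coprime positive
integers $d_i$. Fix $q\in\C$ with $0<|q|<1$, and put $q_i=q^{d_i}$. Whenever a
pair $i\ne j$ is under discussion we write
\[
m=1-a_{ij},\qquad t=q_i,\qquad\mbox{so that}\quad q^{b_{ij}}=t^{1-m}.
\]
The binomial coefficients $\qb mrt$ are built from
$[n]_t=(t^n-t^{-n})/(t-t^{-1})$. They are nonzero for $0\le r\le m$ and satisfy
Gauss's formula \cite{GR}
\begin{equation}\label{gauss}
\sum_{r=0}^m\qb mrt(-z)^r=\prod_{d=0}^{m-1}(1-t^{m-1-2d}z).
\end{equation}

\begin{lemma}\label{binom}
For every polynomial $g$ of degree less than $m$,
\[
\sum_{r=0}^m(-1)^r\,t^{r(m-1)}\qb mrt\,g(t^{-2r})=0.
\]
\end{lemma}

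{\em Proof.} For $g(y)=y^d$, $0\le d<m$, the sum is the value of (\ref{gauss})
at its root $z=t^{m-1-2d}$. \hfill$\square$

\medskip
The simply--connected quantum group $U_q^R(\g)$ has generators $X_i^\pm$,
$L_i^{\pm1}$ and relations
\begin{gather}
L_iL_j=L_jL_i,\qquad L_iX_j^\pm L_i^{-1}=q_i^{\pm\delta_{ij}}X_j^\pm,
\label{torus}\\
[X_i^+,X_j^-]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad
K_i=\prod_pL_p^{a_{pi}},\label{cross}\\
\sum_{r=0}^m(-1)^r\qb mrt(X_i^\pm)^rX_j^\pm(X_i^\pm)^{m-r}=0,\qquad i\ne j.
\label{serre}
\end{gather}

For a permutation $\pi\in S_l$ consider the Coxeter element
$s_\pi=s_{\pi(1)}\cdots s_{\pi(l)}$ and the numbers
\[
c_{ij}=\Big(\frac{1+s_\pi}{1-s_\pi}\,\alpha_i,\alpha_j\Big).
\]
Let $F_q^\pi$ be the algebra with generators $e_1,\dots,e_l$ and relations
\begin{equation}\label{pserre}
\sum_{r=0}^m(-1)^rq^{rc_{ij}}\qb mrt e_i^re_je_i^{m-r}=0,\qquad i\ne j.
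\end{equation}

\begin{proposition}\label{char}
The assignment $e_i\mapsto1$ defines a character of $F_q^\pi$.
\end{proposition}

We first compute the $c_{ij}$. Let $\varepsilon_{ij}\in\{0,\pm1\}$ be the sign
of $\pi^{-1}(i)-\pi^{-1}(j)$.

\begin{lemma}\label{cayley}
The operator $1-s_\pi$ is invertible, and $c_{ij}=\varepsilon_{ij}b_{ij}$.
\end{lemma}

{\em Proof.} Number the roots so that $s_\pi=s_1\cdots s_l$. Given
$x\in\mathfrak h^*$, put $x_l=x$ and $x_{j-1}=s_jx_j$, so that $x_0=s_\pi x$.
Each step of this path is parallel to a simple root and has its midpoint on the
corresponding mirror:
\[
x_j-x_{j-1}=\xi_j\alpha_j\quad(\xi_j\in\C),\qquad (x_j+x_{j-1},\alpha_j)=0.
\]
Since $x=x_j+\sum_{i>j}\xi_i\alpha_i$ and
$s_\pi x=x_{j-1}-\sum_{i<j}\xi_i\alpha_i$, we get
\[
(1-s_\pi)x=\sum_i\xi_i\alpha_i,\qquad
\big((1+s_\pi)x,\alpha_j\big)=\sum_i\xi_i\,\varepsilon_{ij}b_{ij}.
\]
If $s_\pi x=x$, the first formula gives $\xi_i=0$ for all $i$, and then the
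second gives $x=0$. So $1-s_\pi$ is invertible. Now take
$x=(1-s_\pi)^{-1}\alpha_i$. \hfill$\square$

\medskip
{\em Proof of Proposition \ref{char}.} By Lemma \ref{cayley},
$q^{c_{ij}}=t^{\pm(m-1)}$. Apply Lemma \ref{binom} with $g(y)=1$ or
$g(y)=y^{m-1}$. \hfill$\square$

\medskip
The {\em Coxeter realization} $U_q^\pi(\g)$ has generators
$e_i,f_i,L_i^{\pm1}$. Its relations are (\ref{torus}) with $e_j,f_j$ in place
of $X_j^+,X_j^-$, relations (\ref{pserre}) for the $e_i$ and for the $f_i$, and
\begin{equation}\label{pcross}
e_if_j-q^{c_{ij}}f_je_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{equation}

\begin{theorem}\label{main}
Let $n_{ij}$ be any integers such that
\begin{equation}\label{n}
d_in_{ji}-d_jn_{ij}=c_{ij},
\end{equation}
and put $T_i=\prod_pL_p^{n_{ip}}$. Then
\[
e_i\mapsto X_i^+T_i=q_i^{-n_{ii}}T_iX_i^+,\qquad f_i\mapsto T_i^{-1}X_i^-,
\qquad L_i\mapsto L_i
\]
defines an isomorphism $U_q^\pi(\g)\to U_q^R(\g)$. Moreover, the natural map
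$F_q^\pi\to U_q^\pi(\g)$ is injective.
\end{theorem}

{\em Proof.} Impose at first only the relations (\ref{torus}), on both sides.
The substitution respects them and has the inverse $X_i^+=e_iT_i^{-1}$,
$X_i^-=T_if_i$. So the two algebras in the theorem are quotients of one
algebra, and we have to compare two ideals in it.

Put $\lambda_{ij}=q_j^{n_{ij}}$. Then
$T_iX_j^\pm=\lambda_{ij}^{\pm1}X_j^\pm T_i$, and
$q^{c_{ij}}=\lambda_{ji}/\lambda_{ij}$ by (\ref{n}). Moving the $T$'s outwards
gives
\begin{align*}
e_if_j-q^{c_{ij}}f_je_i&=q^{c_{ij}}\,T_j^{-1}[X_i^+,X_j^-]\,T_i,\\
q^{rc_{ij}}e_i^re_je_i^{m-r}&=\lambda_{ii}^{m(m-1)/2}\lambda_{ji}^{m}\,
(X_i^+)^rX_j^+(X_i^+)^{m-r}\,T_i^mT_j,\\
q^{rc_{ij}}f_i^rf_jf_i^{m-r}&=\lambda_{ii}^{-m(m-1)/2}\lambda_{ij}^{-m}\,
T_i^{-m}T_j^{-1}\,(X_i^-)^rX_j^-(X_i^-)^{m-r}.
\end{align*}
The outer factors are invertible and independent of $r$. Also $c_{ii}=0$, and
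$T_i$ commutes with $K_i$. Hence (\ref{pcross}) and (\ref{pserre}) are
(\ref{cross}) and (\ref{serre}) multiplied by invertible elements, and the
ideals coincide.

Let $U^+$ be the algebra presented by the $X_i^+$ and relations (\ref{serre}).
The same argument without the $f_i$ identifies the smash products
$F_q^\pi\rtimes\C[L^{\pm1}]$ and $U^+\rtimes\C[L^{\pm1}]$. By the standard
triangular decomposition, the multiplication map
$U^+\otimes\C[L^{\pm1}]\to U_q^R(\g)$ is injective (\cite[\S9.1]{ChP},
\cite[Theorem 4.21]{Ja}; the choice of lattice for the torus plays no role).
This gives the last assertion. \hfill$\square$

\begin{remark}\label{r1}
{\rm Integer solutions of (\ref{n}) exist: by Lemma \ref{cayley} one can take
$n_{ji}=a_{ij}$ if $\varepsilon_{ij}=1$, and $n_{ji}=0$ otherwise.

In the definitions printed in \cite{S} the coefficient $q^{rc_{ij}}$ stands
before $e_i^{m-r}e_je_i^r$, and likewise for the $f_i$. This reverses the sign
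of $c_{ij}$ in (\ref{pserre}). We use the form that is derived in the proof
there, and also in \cite[Lemma 2.4]{GT}. It is the one compatible with
(\ref{n}). Proposition \ref{char} holds for either sign.}
\end{remark}

\section{Coxeter elements and affine quantum groups}

In this section we carry the argument over to the Drinfeld realization
\cite{D} at a fixed level $k\in\C$. We keep a solution of (\ref{n}) and the
notation $T_i$, $\lambda_{ij}$.

For $r>0$ put $\kappa_r=q^{rk}-q^{-rk}$ and define $l\times l$ matrices by
\[
(\beta_r)_{ij}=\frac{q^{rb_{ij}}-q^{-rb_{ij}}}r,\qquad
(\phi_r)_{ij}=\frac{q^{rb_{ij}}-q^{rc_{ij}}}r,\qquad
\mu_r=q^{-rk}\beta_r+\kappa_r\phi_r^\top,
\]
and $\mu_{-r}=\mu_r^\top$. The quantum Cartan matrices $\beta_r$ are invertible
because $q$ is not a root of unity. As in \cite{S}, we may therefore replace
Drinfeld's generators $H_{i,\pm r}$ by generators $Y_{i,\pm r}$, where
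$(q_i-q_i^{-1})H_{i,\pm r}=(\beta_rY_{\pm r})_i$ and $Y_{\pm r}$ is regarded as
a column.

The algebra $\widehat U_q^R(\widehat\g)_k$ is generated by $L_i^{\pm1}$, the
$Y_{i,\pm r}$ and the modes of $X_i^\pm(u)=\sum_{s\in\mathbb Z}X^\pm_{i,s}u^{-s}$.
Its {\em Cartan relations} are (\ref{torus}) for the currents and
\begin{equation}\label{cartan}
[Y_{i,r},Y_{j,-r}]=\kappa_r(\beta_r^{-1})_{ij},\qquad
[Y_{i,s},X_j^\pm(u)]=\pm\delta_{ij}\,q^{\mp|s|k/2}u^sX_j^\pm(u)
\end{equation}
for $r>0$, $s\ne0$, all other pairs among the $L$'s and $Y$'s commuting. The
remaining relations are
\begin{gather}
(u-q^{\pm b_{ij}}v)X_i^\pm(u)X_j^\pm(v)=(q^{\pm b_{ij}}u-v)X_j^\pm(v)X_i^\pm(u),
\label{quad}\\
\Sym\sum_{r=0}^m(-1)^r\qb mrt\prod_{p\le r}X_i^\pm(z_p)\;X_j^\pm(w)
\prod_{p>r}X_i^\pm(z_p)=0,\qquad i\ne j,\label{aserre}\\
[X_i^+(u),X_j^-(v)]=\delta_{ij}\,
\frac{\delta(uq^{-k}/v)\,\Phi_i^+(vq^{k/2})-\delta(uq^k/v)\,\Phi_i^-(uq^{k/2})}
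{q_i-q_i^{-1}}.\label{across}
\end{gather}
Here $\Sym$ is the sum over all permutations of $z_1,\dots,z_m$, products are
taken with $p$ increasing, $\delta(z)=\sum_{s\in\mathbb Z}z^s$, and
\[
\Phi_i^\pm(u)=K_i^{\pm1}\exp\Big(\pm\sum_{r>0}(\beta_rY_{\pm r})_iu^{\mp r}\Big).
\]

All algebras in this section are completed, and we read the restricted
completions of \cite{S} as follows. A module is {\em restricted} if each vector
is killed by all modes of the currents of large enough index, and by all
monomials of large enough degree in the $Y_{i,r}$, $r>0$ (or in the $h_{i,r}$
introduced below), where $Y_{i,r}$ has degree $r$. Relations are imposed on
restricted modules, and the completion is taken for pointwise convergence on
these modules.

Introduce the Taylor series
\[
F_{ij}(z)=\frac{\lambda_{ij}-\lambda_{ji}z}{1-q^{b_{ij}}z}
=\lambda_{ij}\exp\sum_{r>0}(\phi_r)_{ij}z^r .
\]
For currents $e_i(u)=\sum_se_{i,s}u^{-s}$ define the {\em weighted product}
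\[
\langle e_{i_1}(z_1)\cdots e_{i_N}(z_N)\rangle=
\prod_{p<p'}F_{i_{p'}i_p}(z_{p'}/z_p)\;e_{i_1}(z_1)\cdots e_{i_N}(z_N).
\]
The algebra $\widehat F_q^\pi$ is generated by the $e_{i,s}$. Its relations are
(\ref{quad}) and (\ref{aserre}) with the upper sign, each product of $X^+$'s
being replaced by the weighted product of $e$'s.

\begin{proposition}\label{achar}
For any Laurent series $\varphi_i(u)\in\C((u))$, the assignment
$e_i(u)\mapsto\varphi_i(u)$ defines a character of $\widehat F_q^\pi$. In
particular, so does $e_i(u)\mapsto1$.
\end{proposition}

{\em Proof.} The product of the $\varphi$'s is a common factor in each
relation, so we may take $\varphi_i=1$. The quadratic relation holds because
\begin{equation}\label{FF}
(u-q^{b_{ij}}v)F_{ji}(v/u)=\lambda_{ji}u-\lambda_{ij}v=(q^{b_{ij}}u-v)F_{ij}(u/v).
\end{equation}
The Serre relation requires the vanishing of
\[
P=\Sym\sum_{r=0}^m(-1)^r\qb mrt\prod_{p<p'}F_{ii}(z_{p'}/z_p)
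\prod_{p\le r}F_{ji}(w/z_p)\prod_{p>r}F_{ij}(z_p/w).
\]
As observed in \cite{S}, these series have a common domain of convergence.
Indeed, $F_{ii}(z)=\lambda_{ii}(1-z)/(1-t^2z)$ converges near $|z|=1$, and one
of $F_{ij}$, $F_{ji}$ is constant by Lemma \ref{cayley}. So we can take all
$|z_p|$ close to $1$, and $|w|$ small or large, respectively.

Thus $P$ may be treated as a rational function, and by homogeneity we may put
$w=1$. From (\ref{FF}) and the formula for $F_{ii}$ we have
\[
\frac{F_{ji}(1/z)}{F_{ij}(z)}=t^{m-1}\frac{1-t^{1-m}z}{1-t^{m-1}z},\qquad
\frac{\lambda_{ii}}{F_{ii}(z_p/z_{p'})}=\frac{z_{p'}-t^2z_p}{z_{p'}-z_p}.
\]
Taking the symmetric factors out of $\Sym$, we obtain
\[
P=\prod_p\frac{F_{ij}(z_p)}{1-t^{m-1}z_p}\;
\prod_{p<p'}\frac{F_{ii}(z_{p'}/z_p)F_{ii}(z_p/z_{p'})}{\lambda_{ii}}\;\cdot Q,
\]
where $Q$ is the function shown to be zero in Lemma \ref{jing} of the Appendix.
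\hfill$\square$

\medskip
The Coxeter realization $\widehat U^\pi_{q,k}(\widehat\g)$ is generated by
$L_i^{\pm1}$ and the modes of $e_i(u)$, $f_i(u)$ and
\[
K_i^\pm(u)=K_i^{\pm1}\exp\Big(\pm\sum_{r>0}h_{i,\pm r}u^{\mp r}\Big).
\]
Its Cartan relations are (\ref{torus}) for $e_j(u),f_j(u)$ and
\begin{equation}\label{pcartan}
\begin{gathered}
{}[h_{i,r},h_{j,-r}]=\kappa_r(\mu_r)_{ij},\\
[h_{i,s},e_j(u)]=(\mu_s)_{ij}u^se_j(u),\qquad
[h_{i,s},f_j(u)]=-q^{|s|k}(\mu_s)_{ij}u^sf_j(u),
\end{gathered}
\end{equation}
all other pairs among the $L$'s and $h$'s commuting. These are the logarithms
of the exchange relations for $K_i^\pm(u)$ in \cite{S}, whose structure series
is $M_{ij}(z)=q^{b_{ij}}\exp\sum_{r>0}(\mu_r)_{ij}z^r$. The $e_i(u)$ obey the
relations of $\widehat F_q^\pi$. The $f_i(u)$ obey (\ref{quad}) and
(\ref{aserre}) with the lower sign, for products weighted by $F_{ij}(q^{2k}z)$.
Finally,
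\begin{multline}\label{pacross}
\frac{\lambda_{ji}}{F_{ji}(q^kv/u)}\,e_i(u)f_j(v)
-\frac{\lambda_{ji}}{F_{ij}(q^ku/v)}\,f_j(v)e_i(u)\\
=\delta_{ij}\,\frac{\delta(uq^{-k}/v)K_i^+(v)-\delta(uq^k/v)K_i^-(v)}{q_i-q_i^{-1}}.
\end{multline}

The change of generators now depends also on complex matrices $\nu_{\pm r}$
(the $n^{\pm r}$ of \cite{S}) such that
\begin{equation}\label{nu}
q^{-rk/2}(\nu_{-r}-\nu_r^\top)-\kappa_r\,\nu_{-r}\beta_r^{-1}\nu_r^\top=\phi_r,
\qquad r>0.
\end{equation}
There is a solution with all $\nu_r=0$ and one with all $\nu_{-r}=0$. Put
$A_i^\pm(u)=\exp\sum_{r>0}(\nu_{\pm r}Y_{\pm r})_iu^{\mp r}$.

\begin{theorem}\label{affine}
For every integer solution of (\ref{n}) and every solution of (\ref{nu}), the
substitution
\begin{align*}
e_i(u)&=A_i^-(u)\,X_i^+(u)\,A_i^+(u)\,T_i,\\
f_i(u)&=T_i^{-1}A_i^-(uq^k)^{-1}X_i^-(u)\,A_i^+(uq^{-k})^{-1},\\
K_i^\pm(u)&=\Phi_i^\pm(uq^{\pm k/2})\,A_i^\pm(uq^{\pm k})\,A_i^\pm(uq^{\mp k})^{-1},
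\end{align*}
with the $L_i$ unchanged, defines a homomorphism
$\widehat U^\pi_{q,k}(\widehat\g)\to\widehat U_q^R(\widehat\g)_k$. It is an
isomorphism if and only if $\det\mu_r\ne0$ for all $r>0$.
\end{theorem}

{\em Proof.} On a vector of a restricted module $A_i^+(u)^{\pm1}$ acts as a
polynomial in $u^{-1}$, while $A_i^-(u)^{\pm1}$ is a Taylor series in $u$. So
multiplication of currents and relations by $A^-$'s on the left and $A^+$'s on
the right is well defined, is reversible, and preserves restrictedness.

We begin with the Cartan relations. The formula for $K_i^\pm(u)$ says that
\[
h_{\pm r}=N_{\pm r}Y_{\pm r},\qquad N_{\pm r}=q^{-rk/2}\beta_r\mp\kappa_r\nu_{\pm r}.
\]
Multiplying out and using (\ref{nu}) gives
\begin{equation}\label{factor}
N_r\,\beta_r^{-1}N_{-r}^\top=\mu_r .
\end{equation}
Given the commutators of the $Y$'s, the relation for $X_j^+(u)$ in
(\ref{cartan}) is equivalent to
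\[
[Y_{i,\pm r},e_j(u)]=(\beta_r^{-1}N_{\mp r}^\top)_{ij}\,u^{\pm r}e_j(u).
\]
The same holds for $X_j^-(u)$ and $f_j(u)$, with an extra factor $-q^{rk}$ on
the right. By (\ref{factor}), relations (\ref{cartan}) therefore imply
(\ref{pcartan}). If all $\mu_r$ are invertible, so are all $N_{\pm r}$. The
substitution can then be solved, first for the $Y$'s and then for the $X$'s,
and the two sets of Cartan relations are equivalent.

Assuming the Cartan relations, we compare the other relations as in Theorem
\ref{main}. In $e_i(u)e_j(v)$ move $A_i^+(u)$ to the right and $A_j^-(v)$ to
the left. There are three interchanges, and by (\ref{cartan}) and (\ref{nu})
they produce the scalar
\[
\exp\sum_{r>0}\Big(q^{-rk/2}(\nu_r^\top-\nu_{-r})
+\kappa_r\nu_{-r}\beta_r^{-1}\nu_r^\top\Big)_{ji}\Big(\frac vu\Big)^r
=\frac{\lambda_{ji}}{F_{ji}(v/u)}.
\]
Moving the $T$'s as well, we get
\[
\Big\langle\prod_pe_{i_p}(z_p)\Big\rangle=
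\prod_{p\ne p'}\lambda_{i_pi_{p'}}\;\prod_pA^-_{i_p}(z_p)\;
\prod_pX^+_{i_p}(z_p)\;\prod_pA^+_{i_p}(z_p)T_{i_p}.
\]
The outer factors are invertible and independent of the order of the currents.
Hence the relations of $\widehat F_q^\pi$ are equivalent to (\ref{quad}) and
(\ref{aserre}) for $X^+$.

Replacing one $e$ by an $f$ multiplies the $r$th term of the exponent above by
$-q^{rk}$. For two $f$'s the scalar is thus $\lambda_{ji}/F_{ji}(q^{2k}v/u)$,
and the same conclusion follows for $X^-$. For a mixed pair it is
$F_{ji}(q^kv/u)/\lambda_{ji}$, so the left side of (\ref{pacross}) equals
\[
q^{c_{ij}}T_j^{-1}A_i^-(u)A_j^-(vq^k)^{-1}\;[X_i^+(u),X_j^-(v)]\;
A_i^+(u)A_j^+(vq^{-k})^{-1}T_i .
\]
Put the same outer factors around the right side of (\ref{across}), with $i=j$.
At $u=vq^k$ the $A^-$'s cancel and leave $K_i^+(v)$. At $u=vq^{-k}$ the $A^+$'s
cancel and leave $K_i^-(v)$. Thus (\ref{pacross}) is equivalent to
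(\ref{across}). This proves that the map is a homomorphism, and an isomorphism
when all $\mu_r$ are invertible.

Suppose finally that $\det\mu_r=0$. Then $\kappa_r\ne0$, since $\beta_r$ is
invertible. By (\ref{factor}), $N_s$ is singular for $s=r$ or $s=-r$, so the
homomorphism kills a nontrivial linear combination $h$ of the $h_{i,s}$. A
solution of (\ref{nu}) with $\nu_s=0$ gives another homomorphism, which sends
$h$ to a nontrivial combination of the $Y_{i,s}$. By (\ref{cartan}) this
combination has a nonzero scalar commutator with some $Y_{j,-s}$. Hence
$h\ne0$, and the first homomorphism is not injective. \hfill$\square$

\begin{remark}\label{r2}
{\rm Proposition 8 of \cite{S} is stated with no condition on the level. Since
$\det\mu_r$ is a Laurent polynomial in $q^{rk}$ that equals $\det\beta_r$ at
$k=0$, only countably many levels are excluded. Such levels do occur. For
$\g=sl(2)$,
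\[
\mu_r=\frac1r(q^r-q^{-r})(q^{r(k+1)}+q^{-r(k+1)}),
\]
which vanishes when $q^{2r(k+1)}=-1$. Also, the affine formulas of \cite{S}
have $\prod_pL_p^{n_{pi}}$ in place of $T_i$. The indices must be transposed to
agree with (\ref{n}) and with the constant terms of the $F_{ij}$.}
\end{remark}

\begin{remark}\label{r3}
{\rm As in \cite{S}, the affine characters are verified on the defining
relations of $\widehat F_q^\pi$. The injectivity of the natural map
$\widehat F_q^\pi\to\widehat U^\pi_{q,k}(\widehat\g)$ is asserted there without
proof. It is a statement of Poincar\'e--Birkhoff--Witt type about the
completions, and we neither use nor prove it.}
\end{remark}

\section*{Appendix \\ Jing's identity}

The following lemma is the identity of \cite{J}, up to a nonzero factor. Ding
and Jing \cite{DJ} noted that it amounts to $m+1$ linear relations, of which
the first and the last are $q$--binomial identities. We obtain all of them at
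once. The specialization to a geometric progression, which leaves only one
permutation, is borrowed from the theory of Hall--Littlewood polynomials
\cite[Ch.~III]{M}. Such progressions also occur in the vanishing conditions of
\cite{E}.

\begin{lemma}\label{jing}
Let $m\ge1$ and $0<|t|<1$. Put
\begin{gather*}
R=\sum_{r=0}^m(-1)^rt^{r(m-1)}\qb mrt\prod_{p=1}^r(1-t^{1-m}z_p)
\prod_{p=r+1}^m(1-t^{m-1}z_p),\\
Q=\Sym\Big(R\prod_{p<p'}\frac{z_{p'}-t^2z_p}{z_{p'}-z_p}\Big).
\end{gather*}
Then $Q=0$.
\end{lemma}

{\em Proof.} The function $Q$ is a skew--symmetric polynomial of degree at most
$m$ in each variable, divided by the Vandermonde determinant. So it is a
symmetric polynomial of degree at most one in each variable, that is, a linear
combination of the elementary symmetric polynomials $E_0,\dots,E_m$. On the
line
\[
z_p=x\,t^{m+1-2p},\qquad p=1,\dots,m,
\]
formula (\ref{gauss}) gives $E_d=\qb mdt x^d$. These are linearly independent
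functions of $x$, so it suffices to show that $Q$ vanishes on this line for
$x\ne0$.

There $z_p=t^2z_{p+1}$, and no denominator is zero. A permutation other than
the identity places some $z_{p+1}$ before $z_p$, so its term contains the
factor $z_p-t^2z_{p+1}=0$. The remaining term is a multiple of $R$. On the
line, the product in the $r$th summand of $R$ is
\[
\prod_{d=1-r}^{0}(1-xt^{2d})\prod_{d=0}^{m-1-r}(1-xt^{2d})=g(t^{-2r}),
\qquad 0\le r\le m,
\]
where $g(y)=(1-x)\prod_{d=1}^{m-1}(1-xt^{2d}y)$. Since $\deg g<m$, Lemma
\ref{binom} gives $R=0$. \hfill$\square$

\end{document}
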